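# Supercritical scaling in quasiperiodically driven nonlinear maps

Claude

*Autonomous unpublished manuscript*

**Abstract.** The localized band edge state of the golden mean Harper equation fluctuates with a scaling ratio $\zeta_H=0.1725\ldots$ which does not depend on the coupling. Ketoja and Satija related localized states to homoclinic orbits of a driven Möbius map and asked whether other driven maps share this universality. We answer the question for increasing concave maps at the birth of a strange nonchaotic attractor. Firstly, for almost every forcing, with no assumption on its strength, the forward and backward fluctuations along the homoclinic orbit have the mean scaling ratios $\zeta_\pm=\zeta_H^{(\gamma_++\gamma_-)/(2\gamma_\mp)}$. Here $\gamma_+$ and $-\gamma_-$ are the Lyapunov exponents of the repeller and the attractor. The ratios are thus not universal, but the relation $1/\log\zeta_++1/\log\zeta_-=2/\log\zeta_H$ is. Secondly, we prove the same law for an explicit family with cosine forcing, whose strong coupling limits realize every positive value of $\gamma_+/\gamma_-$.

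## I. Introduction

A linear equation with quasiperiodic coefficients can be read both as a problem of localization and as a driven dynamical system. The standard example is the Harper equation

$$\psi_{j+1}+\psi_{j-1}+2\lambda\cos[2\pi(\theta+j\sigma)]\,\psi_j=E_H\psi_j ,$$

where we take $\sigma=(\sqrt5-1)/2$. For $\lambda>1$ its eigenfunctions decay exponentially, and the ratio of neighbouring amplitudes obeys a map with a strange nonchaotic attractor (SNA) [1].

Ketoja and Satija [2,3] studied the fluctuations $\eta_j=\lambda^{j}\psi_j/\psi_0$ left after removing the decay. At the band edge they found numerically that $|\eta_{F_n}|\to\zeta_H=0.172586\ldots$ along the Fibonacci numbers, for all $\lambda>1$. They explained this by a strong coupling fixed point of a decimation scheme, and associated localization with homoclinic points of the map. The same fixed point equation had appeared in the work of Kuznetsov, Pikovsky and Feudel [4] on the birth of an SNA. Ref. [3] asks which other driven maps have such a universal supercritical phase.

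Later work on the fluctuations has concerned linear problems. Mestel, Osbaldestin and Winn [5] constructed the fixed point. Verschueren and Mestel [6] proved the convergence of the sine product which arises at $\lambda=\infty$. Koch [7] proved universal scaling for open sets of $SL(2,\mathbb R)$ skew products with large Lyapunov exponent. Jitomirskaya and Liu [8] determined the eigenfunctions up to subexponential factors.

For the Harper map, the existence of the SNA is established [9–11]. For nonlinear maps, Jäger [12] and Fuhrmann [13] constructed SNAs at saddle-node bifurcations, assuming strong expansion and contraction. They did so by finding homoclinic orbits, which they call sink-source orbits. To our knowledge the fluctuations along these orbits have not been determined.

In this paper we determine them for concave maps. The Harper value turns out to depend on the symmetry between the attractor and the repeller of a Möbius map. Without this symmetry, $\zeta_H$ is raised to a power fixed by the two Lyapunov exponents.

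In Section II we describe the maps and state the results. In Section III we locate the homoclinic orbit, and in Section IV we derive the scaling law. In Section V we verify its hypotheses for almost every forcing and for explicit maps. Section VI discusses the scope of the results.

## II. Driven maps at threshold: the Harper map and its nonlinear relatives

We consider

$$x_{j+1}=f_{\theta_j}(x_j)+W(\theta_{j+1})+E,\qquad \theta_j=\theta+j\sigma\in\mathbb T=\mathbb R/\mathbb Z. \tag{1}$$

Here $f$ is $C^4$ in $(\theta,x)$, each $f_\theta$ is an increasing diffeomorphism of $\mathbb R$ with $f_\theta''<0$, and $f_\theta(x)-x\to-\infty$ uniformly as $|x|\to\infty$. We call such a map *concave*. Primes on $f$ denote $x$-derivatives, and we omit the phase when it is clear.

Let $E_c(W)$ be the least $E$ for which (1) has an orbit bounded in both directions of time. By compactness there is then one over every phase. Such an orbit exists as soon as a bounded sequence satisfies (1) with $\le$ in place of $=$: start orbits high above the sequence in the remote past and take a limit. Convex combinations preserve this inequality. Hence $E_c$ is convex in $W$, and it is 1-Lipschitz in the supremum norm.

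We absorb $W$ and $E_c$ into $f$, so that $E_c(0)=0$ and the map is *at threshold*. Fix $x_*<x^*$ with $f_\theta(x)<x$ outside $(x_*,x^*)$. The bounded orbits fill a compact set $K=\{r(\theta)\le x\le a(\theta)\}$ inside this strip. By ergodicity, either $r=a$ almost everywhere or $r<a$ almost everywhere. In the second case we call $f$ *supercritical*. The graph of $a$ is then an SNA [12], and

$$\gamma_+=\int\log f_\theta'(r(\theta))\,d\theta,\qquad \gamma_-=-\int\log f_\theta'(a(\theta))\,d\theta \tag{2}$$

are positive. Indeed, the slope of the chord from $r$ to $a$ lies strictly between $f'(a)$ and $f'(r)$, and its logarithm is a bounded coboundary, with mean zero.

A bounded orbit $z_j$ is *homoclinic* if $(f^N)'(z_0)$ grows exponentially both as $N\to+\infty$ and as $N\to-\infty$. Its fluctuations are

$$\eta_{\pm N}=e^{\gamma_\pm N/2}\,[(f^{\pm N})'(z_0)]^{-1/2},\qquad N>0. \tag{3}$$

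Our explicit examples are

$$f_\theta(x)=E+4\lambda\sin^2\pi\theta-x^{-p},\qquad p>0, \tag{4}$$

with $E$ at threshold. They are continued concavely outside a large compact interval of $(0,\infty)$, which does not affect the bounded orbits. For $p=1$ and $x_j=\psi_{j+1}/\psi_j$, this is the Harper equation at the top of its spectrum, up to a shift of phase. In that case $(f^N)'=(\psi_0/\psi_N)^2$ and $\gamma_\pm=2\log\lambda$, so (3) is the quantity studied in [2,3].

We define

$$\zeta_H=P^{-2},\qquad P=\lim_{n\to\infty}\prod_{l=1}^{F_n}|2\sin\pi l\sigma|=2.407\ldots, \tag{5}$$

where $P$ is the constant of [6]. This agrees with the numerical value in [3].

Finally, we call $f$ *tame* if there are $C$ and $s$ such that

$$E_c(tW_k)+E_c(-tW_k)\le Ck^st^2 \tag{6}$$

for $|t|\le1$, $k\ge1$, and $W_k=\cos2\pi k\theta$ or $\sin2\pi k\theta$.

**Theorem 1.** *A tame supercritical map has exactly one homoclinic orbit. The numbers $\eta_{\pm F_n}$ are bounded away from $0$ and $\infty$, and*

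$$\lim_{n\to\infty}(\eta_{\pm F_1}\cdots\eta_{\pm F_n})^{1/n}=\zeta_\pm=\zeta_H^{(\gamma_++\gamma_-)/(2\gamma_\mp)}. \tag{7}$$

*If the $f_\theta$ are Möbius on $[x_*,x^*]$, then $\eta_{\pm F_n}\to\zeta_H$ without averaging.*

**Theorem 2.**

*(a) Let $f$ be any concave map, let $\epsilon>0$, and put*
$$W=\epsilon\sum_{k\ge1}k^{-6}(X_k\cos2\pi k\theta+X_k'\sin2\pi k\theta),$$
*with independent coefficients uniform in $[-1,1]$. Almost surely the map (1) at threshold is tame.*

*(b) For $p=1$ and every $\lambda>1$, the map (4) is tame and supercritical.*

*(c) For every $p>0$ and all sufficiently large $\lambda$, the map (4) is supercritical and satisfies the conclusions of Theorem 1. This remains true, at the new threshold, after adding any $W\in C^4$ with $\|W\|_{C^2}\le1$. Moreover $\gamma_+/\gamma_-\to1/p$ as $\lambda\to\infty$.*

Eliminating the exponents from (7) gives a relation with no parameters,

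$$\frac1{\log\zeta_+}+\frac1{\log\zeta_-}=\frac2{\log\zeta_H}. \tag{8}$$

If the Schwarzian derivative is negative, as for the concave branches of $\tanh$ and $\arctan$, then $f'(r)f'(a)$ is smaller than the squared slope of the chord. Hence $\gamma_+<\gamma_-$ and $\zeta_-<\zeta_H<\zeta_+$. No tame supercritical map with negative Schwarzian derivative has the Harper ratio.

Below, $C$ and $c$ denote positive constants depending on the map, and $\|\theta\|$ is the distance to $\mathbb Z$. We use that $\|j\sigma\|\ge1/(3|j|)$, that $\|F_n\sigma\|\le1/(2F_n)$, and that $N$ consecutive phases come within $C/N$ of every point. We also use the Denjoy–Koksma inequality: the sum of a function over $F_n$ consecutive phases differs from $F_n$ times its mean by at most its total variation.

The time reversal $(\theta_j,x_j)\to(-\theta_{-j},-x_{-j})$ turns a concave map into another one. It exchanges $r$ with $a$ and $\gamma_+$ with $\gamma_-$, so each estimate for $r$ has a counterpart for $a$.

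## III. Strange nonchaotic attractors and homoclinic points

In this section we show that the attractor and the repeller of a tame supercritical map have a quadratic contact along one orbit.

### A. Finite windows

A *window* is a time interval $\Lambda=[i,k]$ of length $N=k-i$, together with a phase $\theta$. Let $a_j^i$ be the orbit equal to $x^*$ at time $i$, and $r_j^k$ the orbit equal to $x_*$ at time $k$. As the window grows, $a_j^i$ decreases to $a(\theta_j)$ and $r_j^k$ increases to $r(\theta_j)$.

The *gaps* $\delta_j=\delta_j^\Lambda=a_j^i-r_j^k$ are positive. They exceed $c$ at both ends, and neighbouring gaps have bounded ratios. Put

$$Z_\Lambda=\sum_{j=i+1}^k\frac1{\delta_j},\qquad G_\Lambda=\sum_{j=i}^{k-1}\log f'(r_j^k). \tag{9}$$

Forward iterates are concave and backward iterates are convex. Therefore, if $\Lambda'$ is either of the two windows obtained by cutting $\Lambda$ at $j$, then

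$$\delta_l^\Lambda\ge c\,\delta_j^\Lambda\,\delta_l^{\Lambda'},\qquad l\in\Lambda'. \tag{10}$$

**Lemma 1.** *Let $y_l$ and $y_l+d_l$, $i\le l\le j$, be orbits in $[x_*,x^*]$ with $d_l>0$. Let $B$ be the backward map $y_j\mapsto y_i$, and let $\xi_l=\partial y_l/\partial y_j$. Then, at $y_j$,*

$$\sum_l\xi_l\le\frac C{d_j},\qquad 0\le(\log B')'\le\frac C{d_j},\qquad |(\log B')''|\le\frac C{d_j^2}. \tag{11}$$

*Proof.* Put $Q_l=\xi_ld_j/d_l$. Strict concavity gives $Q_{l+1}/Q_l=f'(y_l)d_l/d_{l+1}\ge1+cd_l$, that is, $Q_{l+1}-Q_l\ge cd_j\xi_l$. Since $Q_j=1$, summing proves the first bound.

With $\mathcal N=-f''/f'>0$ we have $(\log B')'=\sum_{l<j}\mathcal N(y_l)\xi_l$. This gives the second bound, and also $|\partial\xi_l/\partial y_j|\le C\xi_l/d_j$. One more differentiation gives the third. ∎

Integrating (11) bounds the cost of cutting a window at $j$:

$$\Pi:=G_{[i,j]}+G_{[j,k]}-G_{[i,k]}=\log\frac{B'(r_j^k)}{B'(x_*)},\qquad 0\le\Pi\le C\log\frac C{\delta_j}. \tag{12}$$

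Call a window *resonant* if $Z_\Lambda>e^{\sqrt N}$.

**Lemma 2.** *Suppose that, for all large $n$, any two resonant windows of length $n$ contain phases within $n^{-3}$ of each other, left endpoints excluded. Then $G_\Lambda\le\gamma_+N+o(N)$ uniformly over all windows, with equality for the nonresonant ones. There are resonant windows of every large even length.*

*Proof.* Fix a large $m$. Cut $\Lambda$ into $O(\log N)$ pieces with lengths of the form $2^lm$ and a remainder shorter than $m$. Bisect the pieces down to length $m$. By unique ergodicity, the values of $G$ on the final pieces add up to $(N/m)\int G_{[0,m]}\,d\theta+o(N)$. By monotone convergence, $m^{-1}\int G_{[0,m]}\,d\theta\to\gamma_+$. The upper bound follows from $\Pi\ge0$.

Now let $\Lambda$ be nonresonant, so that every cut costs at most $C\sqrt N$. Bisecting a nonresonant piece of length $n$ costs at most $C\sqrt n$. By hypothesis, resonant pieces of length $n$ are at least $cn^3$ apart in time. There are thus at most $1+CN/n^3$ of them, each costing at most $C\min(n,\sqrt N)$. The total cost is $O(\sqrt N\log N+N/\sqrt m)$, which proves the lower bound.

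Suppose finally that $N$ is large and no window of length $2N$ is resonant. Then $G_{[-N,0]}\ge G_{[-N,N]}-G_{[0,N]}\ge cN$ at every phase. Put $y(\theta)=r_0^N+\frac12e^{-\sqrt{2N}}$. By Lemma 1, the backward map $B$ over $[-N,0]$ satisfies $B'\le e^{C\sqrt N-cN}$ on $[x_*,y(\theta)]$. Since $B(x_*)=r_{-N}^0$, it maps the strip $x_*\le x\le y(\theta)$ into its interior. This persists when $E$ is lowered slightly, which contradicts $E_c(0)=0$. ∎

### B. The critical phase

Given a phase $\theta_c$, let $\rho=\min_{i<j<k}\|\theta_j-\theta_c\|$, with $\rho=1/2$ if $N=1$. Note that $N\le C/\rho$. We need the following property, for some exponent $A$:

$$\text{in every window with } N\ge2,\quad \delta_j\ge c\rho^A\ \text{ at some interior site with }\|\theta_j-\theta_c\|=\rho. \tag{H}$$

**Lemma 3.** *A tame supercritical map satisfies (H) for some $\theta_c$.*

The proof uses the differentiability of a convex value function to single out an optimizer, an idea from variational dynamics [14,15].

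*Proof.* Let $\mu_\Lambda$ be the probability measure with weight $1/(Z_\Lambda\delta_j)$ at $\theta_j$, $i<j\le k$. Take $|W|\le1$ and a bounded orbit $x_j$ of (1) with $E=E_c(W)$. The graph of $f_{\theta_j}$ lies at most $C\delta_j^2$ above the line through its points over $r_j^k$ and $a_j^i$. Hence

$$\frac{x_{j+1}-r_{j+1}^k}{\delta_{j+1}}\le\frac{x_j-r_j^k}{\delta_j}+C+\frac{W(\theta_{j+1})+E_c(W)}{\delta_{j+1}}.$$

Summing gives $-\int W\,d\mu_\Lambda\le E_c(W)+CN/Z_\Lambda$.

For two windows put $b=N/Z_\Lambda+N'/Z_{\Lambda'}$. If $b\le1$, apply the last inequality with $W=\pm\sqrt b\,W_k$ and use (6). We obtain

$$\Big|\int W_k\,d(\mu_\Lambda-\mu_{\Lambda'})\Big|\le Ck^s\sqrt b, \tag{13}$$

which is trivial for $b>1$. Approximating Lipschitz functions by their Fejér means, we find that the Kantorovich distance of the two measures is at most $Cb^\tau$, for some $\tau>0$.

This verifies the hypothesis of Lemma 2. Choose a resonant window of each large length $2n$. The corresponding measures converge to a limit $\mu$. Their largest atoms have masses $m_n\ge1/(2n)$. Testing with a tent function of width $c/n$ gives $m_{n+1}\ge m_n-Cne^{-c\sqrt n}$. Thus $\liminf m_n>0$, and $\mu$ has an atom $\theta_c$.

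For any window, $\mu_\Lambda$ is within $C(N/Z_\Lambda)^\tau$ of $\mu$. A tent of half-width $\rho$ at $\theta_c$ gives

$$\mu(\{\theta_c\})\le C/Z_\Lambda+C\rho^{-1}(N/Z_\Lambda)^\tau .$$

Since $N\le C/\rho$, we get $Z_\Lambda\le C\rho^{-A}$. ∎

### C. The homoclinic orbit

We now assume (H) and put $\theta_c=0$. To bound any given gap, cut repeatedly at the site provided by (H) and use (10). A window contains only $O(1)$ sites within $2\rho$ of $0$, so $\rho$ doubles after a bounded number of cuts. It follows that

$$\log Z_\Lambda\le C\log^2(2/\rho). \tag{14}$$

Long resonant windows therefore have $\rho\le N^{-3}/2$, and Lemma 2 applies.

After the first cut, both parts have $\rho\ge1/(6N)$. For large $N$, each part is nonresonant or shorter than $\sqrt N$. With (12) we obtain

$$\gamma_+N-o(N)-C\log(1/\rho)\le G_\Lambda\le\gamma_+N+o(N). \tag{15}$$

Let $\Omega$ denote any bound of the form $\rho^{-C}e^{o(N)}$.

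**Lemma 4.** *For $i\le j<k$ and $0\le m\le3$,*

$$|\partial_\theta^mr_j^k|\le\Omega,\qquad|\partial_\theta^m(r_j^k-r_j^{k-1})|\le\Omega\,e^{-\gamma_+(k-j)}.$$

*Proof.* Consider the orbits with $y_{k-1}=x_*+v(r_{k-1}^k-x_*)$, $0\le v\le1$. They lie below $r^k$, so concavity and (15) give

$$f'(y_j)\cdots f'(y_{l-1})\ge\exp(G_{[j,k]}-G_{[l,k]})\ge e^{\gamma_+(l-j)}/\Omega .$$

The recurrence expresses $\partial_\theta^my_j$ as $\partial_\theta^my_{j+1}/f'(y_j)$ plus a polynomial in lower derivatives with bounded coefficients. By induction on $m$, these derivatives are at most $\Omega$. Now differentiate

$$\partial_vy_j=(r_{k-1}^k-x_*)\prod_{l=j}^{k-2}f'(y_l)^{-1}$$

up to three times in $\theta$ and integrate over $v$. ∎

Let $w_m(t)=a_0^{-m}-r_0^m$ at the phase $t$. For $|t|\le1/(6m)$, the windows $[0,m]$ and $[-m,0]$ have $\rho\ge1/(6m)$. Lemma 4 gives $\|w_m-w_{m-1}\|_{C^3}\le Ce^{-cm}$ on this interval, so that there

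$$\begin{aligned}w_m(t)&=\kappa_0+\kappa_1t+\kappa t^2+O(|t|^3+e^{-cm}),\\ w_m'(t)&=\kappa_1+2\kappa t+O(t^2+e^{-cm}).\end{aligned} \tag{16}$$

A long resonant window has a site with phase $|t|\le N^{-3}$, where its gap is at least $w_N(t)$. If $\kappa_0>0$, then (10) and (14) would give $\log Z_\Lambda\le C\log^2N$, a contradiction. Hence $\kappa_0=0$. Positivity of $w_m$ then gives $\kappa_1=0$ and $\kappa\ge0$.

Thus $r(0)=a(0)=:z_0$. By Lemma 4, the orbit of $z_0$ satisfies $|z_j-r_j^{2N}|\le Ce^{-cN}$ for $0\le j\le N$. From (15) and time reversal,

$$\log(f^{\pm N})'(z_0)=\gamma_\pm N+o(N), \tag{17}$$

so this orbit is homoclinic.

Conversely, along any homoclinic orbit concavity makes the central gap of $[-n,n]$ exponentially small. These windows are resonant, so $\|\theta+j_n\sigma\|\le n^{-3}$ for some $|j_n|<n$. This forces $j_{n+1}=j_n$ for large $n$, hence $\theta\in\sigma\mathbb Z$. The homoclinic orbit is therefore unique.

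For a small phase $t$ we now take $m=\lceil L\log(1/|t|)\rceil$, with $L$ a large constant. Then $e^{-cm}\le t^4$ and $e^{o(m)}=|t|^{-o(1)}$.

**Lemma 5.** *For a tame map, $\kappa>0$.*

*Proof.* Suppose $\kappa=0$. The windows $[-m,m]$ at the phases $0$ and $t$ then both have $\delta_0=O(|t|^3)$. For $j\ge0$,

$$\frac{\delta_0}{\delta_{j+1}}=\frac{\delta_0}{\delta_j}\,\frac1{f'(r_j^m)}+O(\delta_0).$$

By (15), $\delta_0/\delta_j=\prod_{0\le l<j}f'(r_l^m)^{-1}+O(\delta_0e^{o(m)})$. By Lemma 4, this product has phase derivative at most $e^{o(m)}$. The case $j<0$ is symmetric.

Hence the weights of the two measures $\mu_\Lambda$ differ in total by at most $|t|^{1-o(1)}$, and their Fourier coefficients satisfy

$$\hat\mu_t(k)=e^{2\pi ikt}\hat\mu_0(k)+O(|t|^{1-o(1)}).$$

Choose a Fibonacci number $k\asymp|t|^{-\epsilon}$, with $\epsilon>0$ small and $s\epsilon<1/2$. Then $\hat\mu_0(k)=1+O(m/k)$, so the coefficients differ by at least $c|t|^{1-\epsilon}$. But (13) bounds the difference by $Ck^s(m|t|^3)^{1/2}=o(|t|)$. ∎

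## IV. Fluctuations along the homoclinic orbit

In this section we complete the proof of Theorem 1, using only (H) and $\kappa>0$. Both are invariant under time reversal, so it suffices to treat $\eta_{+F_n}$.

The exponent in (7) has a simple origin. When the phase passes at distance $t$ from $0$, the repeller comes within about $t^2$ of the attractor. Going backward, it follows the attractor for about $\log(1/t^2)/\gamma_-$ steps and loses $\gamma_++\gamma_-$ of logarithmic expansion at each. The next two lemmas make this precise.

### A. Reduction to one singularity

Let $y_{-l}$ be the backward orbit of $z_0-w$ at phase $0$, for $0<w\le w_*=z_0-x_*$. In the notation of Lemma 1, put

$$\varphi(w)=w\sum_{l\ge1}\mathcal N(y_{-l})\,\xi_{-l}. \tag{18}$$

Lemma 1 and (15) give

$$\xi_{-l}\le Cw^{-C}e^{-cl},\qquad0\le\varphi\le C,\qquad|w\varphi'|\le C. \tag{19}$$

Set $\beta(t)=2\varphi(\kappa t^2)$ for small $t>0$, and extend $\beta$ to a $C^1$ function on $(0,1/2]$. Let $u(\theta)=\log f_\theta'(r(\theta))$.

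**Lemma 6.** *There is a function*

$$\Psi(\theta)=-\int_{\|\theta\|}^{1/2}\beta(t)\frac{dt}t+\Psi_1(\theta), \tag{20}$$

*with $\Psi_1$ absolutely continuous on $\mathbb T$ and $|\Psi_1'|\le C\|\theta\|^{-1/2}$, such that $u-\Psi=H(\theta+\sigma)-H(\theta)$ for some $H\in L^1$. For $q=F_n\to\infty$,*

$$-2\log\eta_q=\sum_{l=1}^q\Psi(l\sigma)-q\int\Psi\,d\theta+o(1). \tag{21}$$

*Proof.* Write $u=\sum_{k\ge0}\Gamma_k$, where $\Gamma_0=\log f_\theta'(x_*)$ and $\Gamma_k=\log f_\theta'(r_0^k)-\log f_\theta'(r_0^{k-1})$. These functions are uniformly bounded, and Lemma 4 on the window $[0,k]$ gives

$$|\Gamma_k|+|\Gamma_k'|\le C\rho^{-C}e^{-ck}. \tag{22}$$

Separating the phases with $\rho\le k^{-4}$, we get $\|\Gamma_k\|_{L^1}\le Ck^{-3}$.

Choose smooth cutoffs $0\le\chi_k\le1$, equal to $1$ for $\|t\|\le1/(24k)$ and to $0$ for $\|t\|\ge1/(12k)$, with $|\chi_k'|\le Ck$. For $0<j<k$ put $\Gamma_{kj}(\theta)=\Gamma_k(\theta)\chi_k(\theta+j\sigma)$. For fixed $k$ these have disjoint supports. Define

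$$\Psi(\theta)=\sum_k\Big(\Gamma_k-\sum_j\Gamma_{kj}\Big)(\theta)+\sum_{k,j}\Gamma_{kj}(\theta-j\sigma), \tag{23}$$

$$H(\theta)=\sum_{k,j}\sum_{l=1}^j\Gamma_{kj}(\theta-l\sigma).$$

The coboundary identity holds term by term, and $\|H\|_{L^1}\le\sum k\|\Gamma_k\|_{L^1}<\infty$. In particular $\int\Psi=\gamma_+$.

For $j\ge1$ we have $\|(q+j)\sigma\|\ge1/(12j)$, as one sees by treating $q\ge3j$ and $q<3j$ separately. Every term of $H$ therefore vanishes at $\sigma$ and at $(q+1)\sigma$. So $u$ and $\Psi$ have the same sum over $\sigma,\dots,q\sigma$.

The same inequality, Lemma 4 and dominated convergence give $z_q=r(q\sigma)\to z_0$. This proves (21). It also shows that moving the origin of time along the orbit changes $\log\eta_q$ only by $o(1)$.

It remains to prove (20). The first sum in (23) converges in $C^1$, by (22). The second is locally finite away from $0$. At a small phase $t$, its terms with $1\le j\le m$ and $1\le k-j\le m$ have cutoff $1$. They telescope to $-\Pi$, where $\Pi$ is the cost (12) of cutting $[-m,m]$ at $0$. The other terms have $k>m$, and by (22) they contribute $O(|t|)$ together with their derivatives.

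Let $B_t$ be the backward map over $[-m,0]$. Then $\Pi=Y(t,w_m(t))$, where

$$Y(t,w)=\log\frac{B_t'(a_0^{-m}-w)}{B_t'(x_*)}.$$

Put $\varphi_m=-w\partial_wY$. Lemma 1 bounds $\varphi_m$ and $w\partial_w\varphi_m$.

To vary $t$ at fixed $w$, let $y_l$ be the orbit with $y_0=a_0^{-m}-w$, and put $d_l=a_l^{-m}-y_l$. Differentiating $d_{l+1}=f(a_l^{-m})-f(y_l)$ gives

$$\partial_t\log d_l=\frac{d_{l+1}}{f'(y_l)d_l}\,\partial_t\log d_{l+1}+O(1+|\partial_ta_l^{-m}|).$$

The coefficient lies in $(0,1]$, and $\partial_td_0=0$. By Lemma 4, $|\partial_ty_l|\le e^{o(m)}$. With $w\sum\xi_l\le C$, this gives $|\partial_tY|+|\partial_t\varphi_m|\le e^{o(m)}$.

We may now replace the arguments $(t,w_m(t))$ by $(0,\kappa t^2)$, using (16). We may also replace $a_0^{-m}$ by $z_0$ and the finite sum by (18), using (19). The result, with $m$ held fixed in the derivative, is

$$\Pi=\int_{\kappa t^2}^{w_*}\varphi(v)\frac{dv}v+O(|t|^{1/2}),\qquad\frac{d\Pi}{dt}=-\frac{2\varphi(\kappa t^2)}t+O(|t|^{-1/2}).$$

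Thus $\Psi_1$ has no jump at $0$ and obeys the stated bound. ∎

### B. The strength of the singularity

Fibonacci times sample $\varphi$ along a geometric progression. Besides its logarithmic mean, we therefore need to know that it has no component periodic in $\log w$.

**Lemma 7.** *For real $\omega$, as $w\to0$,*

$$\frac1{\log(1/w)}\int_w^{w_*}\varphi(v)\,v^{i\omega}\frac{dv}v\longrightarrow\begin{cases}1+\gamma_+/\gamma_-,&\omega=0,\\0,&\omega\ne0.\end{cases}$$

*Proof. Step 1: the mean.* Fix $\epsilon>0$ and let $n=\lfloor(1-\epsilon)\log(1/w)/\gamma_-\rfloor$. For $l\le n$, convexity and (17) give

$$d_{-l}:=z_{-l}-y_{-l}\le w(f^{-l})'(z_0)\le w^{\epsilon-o(1)}.$$

So $\sum_{l\le n}d_{-l}\to0$, and the distortion of $f^{-n}$ on $[z_0-w,z_0]$ tends to $1$. In particular $d_{-n}=w^{\epsilon+o(1)}$.

For $\omega=0$, the terms $l\le n$ of (18) contribute to the integral

$$\log\frac{(f^{-n})'(z_0-w)}{(f^{-n})'(x_*)}=(\gamma_-+\gamma_+)n+o(n),$$

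by (15) and (17). The terms $l>n$ are positive. By Lemma 1, started at time $-n$, they contribute at most $C\log(C/d_{-n})\le C\epsilon\log(1/w)$. Letting $\epsilon\to0$ proves the first case. It follows that $\beta$ has logarithmic mean $\bar\beta=2(1+\gamma_+/\gamma_-)$.

*Step 2: for $\omega\ne0$, no measurable $g$ with $|g|=1$ satisfies $g(\theta+\sigma)=e^{i\omega u(\theta)}g(\theta)$.* The argument follows the proof of weak mixing for flows with a symmetric logarithmic singularity [16].

If $g$ existed, $ge^{-i\omega H}$ would solve the same equation with $\Psi$ in place of $u$. The sums $S(\theta)=\sum_{0\le j<q}\Psi(\theta+j\sigma)$ would then satisfy $e^{i\omega S}\to1$ in $L^1$ along the Fibonacci numbers $q$. The intervals $[0,1/(6q)]-l\sigma$, $0\le l<q$, are disjoint. So for a suitable $l=l(q)$, the function $v\mapsto e^{i\omega S(v/q-l\sigma)}$ tends to $1$ in $L^1[0,1/6]$.

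Write $S(t-l\sigma)=\Psi(t)+R(t)$. The phases occurring in $R$ are more than $1/(6q)$ from $0$. The odd function $\beta(|x|)/x$, set to zero for $|x|\le1/(6q)$, has mean zero and variation $O(q)$. Denjoy–Koksma and the bound on $\Psi_1'$ give $|R'|\le Cq$.

Hence the functions $S(v/q-l\sigma)$ are uniformly Lipschitz on each interval $[\sigma^k/6,1/6]$, and their oscillation there must tend to zero. This implies

$$\limsup_{n\to\infty}\int_{\sigma^k/(6F_n)}^{1/(6F_n)}\beta(t)\frac{dt}t\le C,$$

with $C$ independent of $k$. Since $F_n/F_{n+k}\to\sigma^k$, we get $\bar\beta\le C/k$ for every $k$. This contradicts Step 1. By time reversal, Step 2 also holds with $\log f_\theta'(a(\theta))$ in place of $u$.

*Step 3: localizing the integral.* Let $\omega\ne0$. By Step 1 we may discard the terms $l>n$ and extend the others down to $v=0$. After a change of variable, we must show that $n^{-1}\sum_{l\le n}I_l\to0$, where

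$$I_l=\int_{r_{-l}^0}^{z_{-l}}\mathcal N(y)\,(z_0-f^l(y))^{i\omega}\,dy.$$

Put $A_l=(f^l)'(z_{-l})$. For a large integer $M$ define the continuous function on $K$

$$J_M(\theta,z)=\int_{r_0^M(\theta)}^z\mathcal N(y)\left[\frac{f^M(z)-f^M(y)}{(f^M)'(z)}\right]^{i\omega}dy.$$

Suppose $l>M$ and $\|(l-j)\sigma\|\ge(j+M)^{-2}$ for $0<j<l$. For each $j$, the latter condition excludes at most $Cn(j+M)^{-2}$ values $l\le n$. So at most $M+Cn/M$ values are excluded in all.

For the remaining $l$, the windows $[-l,j-l]$ with $M\le j\le l$ have $\rho\ge(2j)^{-2}$. By Lemma 4, the lower limits in $I_l$ and $J_M(\theta_{-l},z_{-l})$ differ by $O(e^{-cM})$. For $y\ge r_{-l}^0+1/M$, the reversed forms of Lemma 1 and (15) give

$$(f^j)'(y)\le CM^C(f^j)'(x^*)\le CM^Ce^{-cj},\qquad M\le j\le l.$$

Thus $z_{j-l}-f^j(y)\le CM^Ce^{-cj}$. It follows that $(z_0-f^l(y))/A_l$ equals the bracket in $J_M$ up to a factor $1+O(M^Ce^{-cM})$. Consequently

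$$I_l=A_l^{i\omega}J_M(\theta_{-l},z_{-l})+O(1/M).$$

*Step 4: cancellation.* It now suffices to show that the measures with weights $A_l^{i\omega}/n$ at the points $(\theta_{-l},z_{-l})$, $l\le n$, tend weakly to zero.

Consider first the weights $1/n$. Every limit measure lives on $K$, projects to Lebesgue measure, and has $\int\log f'=-\gamma_-$ by (17). Since $f'$ is strictly decreasing, it is Lebesgue measure lifted to the graph of $a$.

A limit of the weighted measures therefore has a bounded density $g(\theta)$ on this graph. The relation $A_l=A_{l-1}f'(z_{-l})$ gives

$$g(\theta+\sigma)=f_\theta'(a(\theta))^{-i\omega}g(\theta).$$

By ergodicity $|g|$ is constant, and by Step 2 it is zero. ∎

### C. The Fibonacci sums

In (21), the contribution of $\Psi_1$ tends to zero. To see this, approximate $\Psi_1$ in variation by a trigonometric polynomial and apply Denjoy–Koksma to the difference. Integration by parts then gives

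$$2\log\eta_q=\int_0^{q/2}\beta(v/q)\,\Delta_n(v)\frac{dv}v+o(1), \tag{24}$$

where $q=F_n$ and

$$\Delta_n(v)=\#\{1\le l\le q:\ q\|l\sigma\|\le v\}-2v,\qquad|\Delta_n|\le2.$$

We have $F_n\sigma-F_{n-1}=-(-\sigma)^n$ and $F_{n-1}^2\equiv(-1)^n \pmod q$. Hence the numbers $q\|l\sigma\|$ are those of the form

$$|k+b_n(1-\{kF_{n-1}/q\})|,\qquad k\in\mathbb Z,$$

which are less than $q/2$. Here $b_n=q\sigma^n\to5^{-1/2}$, and braces denote fractional parts. So $\Delta_n$ converges almost everywhere to a function $\Delta_*$, which does not depend on the map.

The numbers with indices $\pm k$ lie within $1/2$ of $k$ and add up to $2k+b_n(1-2\{kF_{n-1}/q\})$. For $0<k<q$ we have $\{kF_{n-1}/q\}=\{k\sigma\}+O(1/q)$. Splitting the sum into Fibonacci blocks and using Denjoy–Koksma, we find

$$\int_0^v\Delta_n=b_n\sum_{1\le k\le v}(2\{k\sigma\}-1)+O(1)=O(\log(2+v)).$$

Also $\Delta_n(v)=-2v$ near $0$, and $|\beta|+|t\beta'|\le C$. Integrating by parts on $v>M$ in (24) gives

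$$2\log\eta_{F_n}=\int_{1/M}^M\beta(v/F_n)\,\Delta_*(v)\frac{dv}v+O\Big(\frac{\log M}M\Big)+o(1). \tag{25}$$

In particular $\log\eta_{F_n}$ is bounded.

The function $\log|2\sin\pi\theta|$ has mean zero and is of the form (20) with $\beta\equiv1$. The same calculation therefore gives

$$\int_{1/M}^M\Delta_*(v)\frac{dv}v=-\log P+O\Big(\frac{\log M}M\Big). \tag{26}$$

The function $x\mapsto\beta(e^{-x})$ is bounded and Lipschitz. By Lemma 7 and the Weierstrass theorem, the mean of its product with any continuous periodic function is the product of the two means. Take narrow bumps with period $\log(1/\sigma)$, and recall that $\log F_n=n\log(1/\sigma)-\log\sqrt5+o(1)$. It follows that, for each $v$, the averages of $\beta(v/F_n)$ over $n$ tend to $\bar\beta$.

Averaging (25) and letting $M\to\infty$, we obtain

$$\log\zeta_+=-(1+\gamma_+/\gamma_-)\log P,$$

which is (7).

In the Möbius case, $(f^{-l})'(y)$ is proportional to $(y_l^*-y)^{-2}$ on $[x_*,z_0]$, with a pole $y_l^*>z_0$. Since $(f^{-l})'(z_0)/(f^{-l})'(x_*)\to\infty$, the pole tends to $z_0$. Hence $\varphi\equiv2$, and (25) and (26) give $\eta_{F_n}\to P^{-2}$. This completes the proof of Theorem 1.

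## V. Typical forcing and the strong coupling limit

In this section we prove the three parts of Theorem 2.

### A. Almost every forcing

Fix all Fourier coefficients of $W$ except one, of order $k$. As a function of that coefficient, $E_c$ is a convex 1-Lipschitz function $h$. So $h''$ is a positive measure of mass at most $2$. Its Hardy–Littlewood maximal function $h^*$ satisfies

$$h(x+t)+h(x-t)-2h(x)\le2t^2h^*(x).$$

By the weak type inequality, $h^*>R$ has probability at most $Ck^6/(\epsilon R)$. Almost surely, then, $h^*$ is finite for every coefficient. By Borel–Cantelli it is at most $k^8$ for all large $k$. This gives (6).

### B. The Harper map

For $p=1$ and $\lambda>1$, the Lyapunov exponent is positive and the map is supercritical [9,10]. Bounded orbits correspond to positive solutions. Hence, up to a constant, $E_c(tW_k)$ is the top of the spectrum of the Harper operator with an added potential $t\cos(2\pi k\theta+\alpha)$, for some $\alpha$. By Aubry duality, it is also the top of the spectrum of $\hat H+tT$, where

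$$(\hat H\psi)_j=\lambda(\psi_{j+1}+\psi_{j-1})+2\cos(2\pi j\sigma)\psi_j,\qquad\langle\psi,T\psi\rangle=\mathrm{Re}\;e^{i\alpha}\sum_j\bar\psi_j\psi_{j+k}.$$

The operator $\hat H/\lambda$ is subcritical. Its cocycle is analytically conjugate to one in Eliasson's perturbative regime [17]. There it is reducible to a constant whenever twice the rotation number lies in $\mathbb Z+\sigma\mathbb Z$ [18]. At the top $E_0$ of the spectrum this gives a solution $v_j=v(j\sigma)$, with $v$ real, analytic and of period $2$. By Sturm's theorem we can take $v>0$.

Writing $\psi_j=v_jh_j$, we have

$$\langle\psi,(E_0-\hat H)\psi\rangle=\lambda\sum_jv_jv_{j+1}|h_{j+1}-h_j|^2\ge c\|\nabla h\|^2.$$

Choose $m_k$ so that $v(\theta)v(\theta+k\sigma)-m_kv(\theta)^2$ has mean zero. This function is the coboundary of a function bounded uniformly in $k$. Summation by parts gives

$$\sum_j\bar\psi_j\psi_{j+k}=m_k\|\psi\|^2+O(k\|h\|\,\|\nabla h\|).$$

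Therefore $\hat H+tT\le E_0+tm_k\cos\alpha+Ck^2t^2$, and (6) holds with $s=2$.

### C. Strong coupling

We verify (H) and $\kappa>0$ directly, by an induction of the kind used in [11,13]. Write $f_\theta(x)=U(\theta)-x^{-p}$. At threshold $0<U\le5\lambda$, since a positive orbit exists and $x\equiv1$ satisfies (1) with $\le$ once $U\ge2$. Until the last paragraph, constants depend only on $p$.

On a block $I$ of consecutive sites, with $U_j=U(\theta_j)$, we use the orbits

$$a_{j+1}=U_j-a_j^{-p},\qquad r_j=s_j^{-1/p},\quad s_j=U_j-r_{j+1}.$$

They start from $a=\infty$ at the first site and from $r=0$ after the last. The gap belonging to site $j$ is

$$g=a_{j+1}-r_{j+1}=s_j-a_j^{-p}>0.$$

Put $D_I=\prod_{j\in I}(s_j/5\lambda)$, in which every factor is at most $1$. Reversing time and replacing $p$ by $1/p$ exchanges the recursions for $a$ and $s$. So the next two estimates also hold for $a$.

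*Removing a site.* If removing site $j$ leaves the blocks $I^-$ and $I^+$, then

$$D_I\ge(cg/\lambda)^C\,D_{I^-}D_{I^+}. \tag{27}$$

Indeed, $s_j\ge g$ and the factors on $I^+$ are unchanged. On $I^-$ we repeat the proof of Lemma 1. With $x=d_l/y_l$ we now have

$$Q_{l+1}/Q_l=\frac{px}{1-(1+x)^{-p}}\ge1+cx,$$

so $\sum_{l<j}\xi_l/y_l\le C/(a_j-y_j)$. Moving $y_j$ from $0$ to $r_j$ thus lowers $\sum_{l<j}\log s_l$ by at most $-C\log(1-r_j/a_j)$. Since $r_j/a_j=(1-g/s_j)^{1/p}$, (27) follows.

*Adding a site.* Suppose $D_{[1,l]}\ge c^l$. Then, for large $\lambda$, adding site $l$ to $[1,l-1]$ changes $r_1$ and its first two phase derivatives by at most

$$\tfrac12\lambda^{1-l}. \tag{28}$$

To see this, replace $r_l$ by $vr_l$ with $0\le v\le1$, which can only increase the earlier $s_j$. For $\ell_j=\log s_j$, with dots denoting phase derivatives,

$$|\dot\ell_j|\le\frac{C\lambda}{s_j}(1+|\dot\ell_{j+1}|),\qquad|\ddot\ell_j|\le\frac{C\lambda}{s_j}(1+|\ddot\ell_{j+1}|+\dot\ell_{j+1}^2)+\dot\ell_j^2.$$

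The factors $C\lambda/s_j$ are at least $1$ and have product at most $C^l$, so these derivatives are at most $C^l$. Hence

$$\partial_vr_1=s_l^{-1/p}\prod_{j<l}(ps_j^{1+1/p})^{-1}$$

and its first two phase derivatives are at most $C^l\lambda^{1-l-l/p}$. This gives (28).

*The induction.* Let $g_l(\theta)$ be the gap of site $0$ in $[-l,l]$. Thus $g_0=U$, and we let $\vartheta_0$ be its minimum point. We construct critical points $\vartheta_l$ of $g_l$ such that

$$|\vartheta_l-\vartheta_{l-1}|\le\lambda^{-l},\qquad\|g_l-g_{l-1}\|_{C^2}\le\lambda^{1-l}\ \text{ on }\ |\theta-\vartheta_{l-1}|\le\frac1{6l}. \tag{29}$$

Assume this for $l\le N$. For $1\le m\le N$ we then have $|g_m'(\vartheta_N)|\le2\lambda^{-m}$, and $g_m''\ge30\lambda$ on $|\theta-\vartheta_N|\le1/(12m)$.

We claim that in any block of at most $N+1$ sites, a site closest to $\vartheta_N$ has gap

$$g\ge\lambda t^2, \tag{30}$$

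provided its distance $t$ from $\vartheta_N$ is at least $1/(6(N+1))$.

Call this site $0$ and use induction on the size of the block. The other sites have distances $t_j\ge\max(t,\|j\sigma\|/2)$. For a sub-block $[1,l]$, repeated use of (27) and (30) gives

$$D_{[1,l]}\ge\prod_j(ct_j^2)^C\ge c^l,$$

because $\prod_{j\le l}\|j\sigma\|\ge l!/(6l)^l$. So (28) applies on both sides of $0$.

Let $m=\lfloor1/(12t)\rfloor\le N$. Shortening a block only increases its gaps, so

$$g\ge g_m-2\lambda^{-m}\ge15\lambda t^2-3\lambda^{-m}.$$

The second inequality follows from Taylor's formula if $m\ge1$, and from $4\sin^2\pi\theta\ge16\|\theta\|^2$ if $m=0$. Since $t>1/(12(m+1))$, this proves (30) for large $\lambda$.

Now let $|\theta-\vartheta_N|\le1/(6(N+1))$. The blocks $[1,N+1]$ and $[-N-1,-1]$ have $t_j\ge\|j\sigma\|/2\ge1/(6(N+1))$. So (30), (27) and (28) give the $C^2$ bound in (29) for $l=N+1$. Convexity of $g_{N+1}$ near $\vartheta_N$ supplies $\vartheta_{N+1}$, and the induction is complete.

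*Conclusion.* Let $\vartheta=\lim\vartheta_N$. In every block, (30) holds for some site closest to $\vartheta$. Then (27) gives $\prod_j(c\|\theta_j-\vartheta\|^2)^C\le D_I\le1$. Averaging the logarithm over $\theta$, and doing the same for $a$, we get

$$\gamma_+=(1+1/p)\log\lambda+O(1),\qquad\gamma_-=(1+p)\log\lambda+O(1).$$

Both are positive, so $r<a$ almost everywhere, and $\gamma_+/\gamma_-\to1/p$.

Finally, compare the block $[i,k-2]$ with the window $[i,k]$. At time $i+1$ both upper orbits are at a distance from $K$ bounded above and below, by constants depending on $\lambda$. The same holds for both lower orbits at time $k-1$. As in (10), concavity shows that $\delta_{j+1}$ is at least a constant times the gap of site $j$. Thus (H) holds with $\theta_c=\vartheta+\sigma$ and $A=2$, and (16) gives $\kappa>0$. Sections III C and IV now yield Theorem 2(c).

## VI. Discussion

The strong coupling recursion of [2,3] is multiplicative. The absolute value of its fixed point therefore lies on a line of solutions, formed by its powers. The scaling ratios (7) are those of this line, and the ratio of the Lyapunov exponents selects the point on it. For a Möbius map the two exponents are equal at every coupling, which explains why one number describes the whole supercritical phase of the Harper equation. For the maps (4), the forward ratio tends to $\zeta_H^{(1+1/p)/2}$ at strong coupling. All these maps share the relation (8).

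Several questions remain. For maps which are not Möbius, we have proved that the ratios are bounded and that their geometric means converge. Equation (25) suggests that the ratios themselves may keep oscillating, but we have not decided this. Apart from Theorem 2(b), our results at intermediate coupling cover almost every forcing rather than a prescribed one. We have also treated only the threshold, which corresponds to the edge of the spectrum. The band centre, and the slope universality of the dissipative standard map discussed in [3], are not covered by this argument.
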